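\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\pf}[1]{\medskip\noindent{\it Proof of #1.}}
\newcommand{\db}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Reverse Triangle Inequalities for Potentials\\ via Sums of Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We give a short proof of the sharp reverse triangle inequality of Pritsker and Saff for suprema of logarithmic potentials. Earlier proofs represent the logarithm of a farthest-point distance function as the potential of a measure with unbounded support. We use no representation theorem. Instead, a maximum of linear functions is replaced by one polynomial, the sum of their $N$th powers with unimodular coefficients, and the coefficients are averaged out by Jensen's formula.

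The same argument gives the sharp inequalities for potentials with external fields and for weighted polynomials.

\section{From products of polynomials to sums of potentials} \label{sec1}

Let $E\subset\C$ be a compact set of positive logarithmic capacity $\capa(E)$. The potential of a finite positive Borel measure $\nu$ with compact support is the subharmonic function
\[
p_\nu(z):=\int\log|z-t|\,d\nu(t).
\]
Take $m$ such measures $\nu_1,\ldots,\nu_m$ whose masses add up to one, and write $p_j:=p_{\nu_j}$. The supremum of $\sum p_j$ on $E$ is at most the sum of the individual suprema. This note concerns the opposite estimate
\begin{equation} \label{1.1}
\sum_{j=1}^m \sup_E p_j \le C+\sup_E\sum_{j=1}^m p_j
\end{equation}
and the least constant $C$ for which it is valid. If $P_1,\ldots,P_m$ are polynomials whose product has degree $n$, and $n\nu_j$ counts the zeros of $P_j$, then \eqref{1.1} becomes an inequality for uniform norms:
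\begin{equation} \label{1.2}
\prod_{j=1}^m\|P_j\|_E\le e^{nC}\left\|\prod_{j=1}^m P_j\right\|_E.
\end{equation}

The polynomial problem came first. On $[-1,1]$, it was solved by Kneser \cite{Kn} for two factors and by Borwein \cite{Bor} for any number of factors, with $e^C=3.20991\ldots$. On the unit disk, Gelfond \cite{Ge} obtained $e^C=e$, and Mahler \cite{Ma1} found the best value $e^C=2$. Boyd \cite{Boy1,Boy2} showed that the best constant for the disk and a fixed number $m$ of factors is
\[
C=\frac{m}{\pi}\int_0^{\pi/m}\log\left(2\cos\frac t2\right)dt.
\]
Pritsker \cite{Pr1} determined the best constant independent of $m$ for an arbitrary $E$. Pritsker and Saff \cite{PS} then solved the problem \eqref{1.1} for every $E$ and every $m$, and also in the presence of an external field.

The proofs in \cite{Boy2,Pr1,PS} depend on representations of the form
\begin{equation} \label{1.3}
\log\max_{1\le j\le m}|z-c_j|=\int\log|z-t|\,d\sigma(t),\quad z\in\C,
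\end{equation}
where $\sigma$ is a probability measure, in general of unbounded support. This formula is Lemma 2 of \cite{Boy2}. Its weighted version is derived in \cite{PS} from the Riesz decomposition theorem, a computation of the total mass by circular means, the unicity theorem and Liouville's theorem. The later inequalities for Green potentials \cite{Pr2} and Riesz potentials \cite{PSW} rest on analogous representations.

We show that the theorems of \cite{PS} on \eqref{1.1} can be proved without \eqref{1.3}. The idea is to work with the polynomials
\[
\sum_{j=1}^m e^{i\theta_j}(z-c_j)^N.
\]
The logarithm of the modulus of such a polynomial is already a potential, up to a constant, simply because polynomials factor. It exceeds $N$ times the left side of \eqref{1.3} by at most $\log m$, and its average over the $\theta_j$ is at least $N$ times that left side. The error $\log m$ disappears when we divide by $N$ and let $N\to\infty$. Weights require no change in this argument.

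\section{Main results} \label{sec2}

Denote the equilibrium measure of $E$ by $\mu_E$, and put $d_E(z):=\max_{t\in E}|z-t|$. The two theorems below are Theorems 2.1 and 2.4 of \cite{PS}. In both, $E$ is compact with $\capa(E)>0$, and $\nu_j$ and $p_j$ are as in Section \ref{sec1}. Some of the $\nu_j$ may be zero. This does not affect the constants, since splitting a measure into proportional parts changes neither side of \eqref{1.1}.

\begin{theorem} \label{thm2.1}
The least constant $C$ such that \eqref{1.1} holds for all $m$ and all $\nu_1,\ldots,\nu_m$ is
\[
C_E:=\int\log d_E\,d\mu_E-\log\capa(E).
\]
\end{theorem}

Following \cite{PS}, call a closed set $S\subset E$ {\em dominant} if $\max_{t\in S}|z-t|=d_E(z)$ for every $z\in\supp\mu_E$. Let $\card(\mathfrak D_E)$ be the least number of points in a dominant set, which may be infinite.

\begin{theorem} \label{thm2.2}
Fix $m\ge2$. The least constant $C$ such that \eqref{1.1} holds for all $\nu_1,\ldots,\nu_m$ is
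\begin{equation} \label{2.1}
C_E(m):=\max_{c_1,\ldots,c_m\in\partial E}\int\log\max_{1\le j\le m}|z-c_j|\,d\mu_E(z)-\log\capa(E).
\end{equation}
Moreover, $C_E(m)\le C_E$, with equality if and only if $m\ge\card(\mathfrak D_E)$.
\end{theorem}

The following lemma takes the place of \eqref{1.3} and of its weighted version. Its integrals are allowed to equal $-\infty$.

\begin{lemma} \label{lem2.3}
Let $\mu$ and $\nu$ be compactly supported probability measures such that $p_\nu\le p_\mu+K$ in $\C$ for a real constant $K$. If $\ell_1,\ldots,\ell_m$ are polynomials of degree at most one and $u:=\log\max_j|\ell_j|$, then
\[
\int u\,d\nu\le\int u\,d\mu+K.
\]
\end{lemma}

Inequalities of this kind are implicit in \cite{Boy2,Pr1,PS}, where they come from the representing measure. Our contribution is the direct proof, whose ingredients are familiar. The Mahler measure of a linear form is at least the modulus of each coefficient \cite{Ma2}. Sums of high powers are a standard substitute for a maximum in complex analysis (cf. \cite{DS}), and a similar effect occurs for sums of random polynomials \cite{KMO}. Removing a constant by taking powers is often called the tensor power trick. For a general study of the ordering of measures by their potentials, see \cite{KM}.

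The reduction of \eqref{1.1} to the lemma, the splitting of a measure according to the farthest point, and the argument on dominant sets follow \cite{PS}. Sharpness is proved there by splitting $\mu_E$ when $E$ is regular, and by the asymptotics of Fekete points in general. We treat all sets at once by a small perturbation of $\mu_E$.

\section{Weighted potentials and polynomials} \label{sec3}

Now let $E\subset\C$ be closed, possibly unbounded, and let $w:E\to[0,\infty)$ be an {\em admissible} weight. That is, $w$ is upper semicontinuous, the set $\{w>0\}$ has positive capacity, and $|z|w(z)\to0$ as $z\to\infty$ in $E$ if $E$ is unbounded. By \cite[Theorem I.1.3]{ST}, the weighted equilibrium measure $\mu_w$ is a probability measure of finite logarithmic energy with compact support in $E$, and there is a real constant $F_w$ such that
\begin{equation} \label{3.1}
\log w+p_{\mu_w}+F_w\ge0\ \text{ on }\supp\mu_w,\qquad
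\log w+p_{\mu_w}+F_w\le0\ \text{ q.e. on }E.
\end{equation}
Here q.e. means outside a set of zero capacity. Put $d_E^w(z):=\sup_{t\in E}w(t)|z-t|$ and
\begin{align*}
C_E^w(m)&:=\sup_{c_1,\ldots,c_m\in E}\int\log\max_{1\le j\le m}w(c_j)|z-c_j|\,d\mu_w(z)+F_w,\\
C_E^w&:=\int\log d_E^w\,d\mu_w+F_w.
\end{align*}
The next two statements are Theorems 3.2 and 3.1 of \cite{PS}. We use the conventions $0\cdot\log w=0$ and $w^0=1$.

\begin{theorem} \label{thm3.1}
Let $\nu_j$ and $p_j$ be as in Section \ref{sec1}, and let $\alpha_j:=\nu_j(\C)$. For each $m\ge2$, the least constant $C$ for which
\begin{equation} \label{3.2}
\sum_{j=1}^m\sup_E(\alpha_j\log w+p_j)\le C+\sup_E\left(\log w+\sum_{j=1}^m p_j\right)
\end{equation}
always holds is $C_E^w(m)$. The least constant that serves for all $m$ is $C_E^w$.
\end{theorem}

\begin{corollary} \label{cor3.2}
The same constants are the least ones for which
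\[
\prod_{j=1}^m\|w^{n_j}P_j\|_E\le e^{nC}\left\|w^n\prod_{j=1}^m P_j\right\|_E
\]
holds for all polynomials $P_j$, where $n_j=\deg P_j$ and $n=n_1+\dots+n_m$.
\end{corollary}

For compact $E$ and $w\equiv1$, we have $\mu_w=\mu_E$ and $F_w=-\log\capa(E)$. Thus the corollary includes the theorem of \cite{Pr1} on the best constant in \eqref{1.2}.

\section{Proofs} \label{sec4}

Besides the maximum principle, the proofs of Theorems \ref{thm2.1} and \ref{thm2.2} use two textbook results.

{\em Frostman's theorem} \cite[Theorem 3.3.4]{Ra}. We have $p_{\mu_E}\ge\log\capa(E)$ in $\C$, with equality on $E$ outside a countable union of compact sets of zero capacity.

{\em Evans' theorem} \cite[Theorem 5.5.6]{Ra}. A nonempty compact set of zero capacity carries a probability measure whose potential equals $-\infty$ at every point of the set. By forming $\sum_{k\ge1}2^{-k}\lambda_k$ from such measures $\lambda_k$, one gets the same conclusion for a bounded countable union of these sets.

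\pf{Lemma \ref{lem2.3}}
Since $p_\nu-p_\mu\to0$ at infinity, we have $K\ge0$. Any polynomial $Q(z)=a\prod_k(z-z_k)$ of degree at most $N$ therefore satisfies
\[
\int\log|Q|\,d\nu=\log|a|+\sum_k p_\nu(z_k)\le\log|a|+\sum_k p_\mu(z_k)+NK=\int\log|Q|\,d\mu+NK.
\]
Apply this to $Q_\theta:=\sum_{j=1}^m e^{i\theta_j}\ell_j^N$, where $\theta\in[0,2\pi]^m$. As $\log|Q_\theta|\le Nu+\log m$, we get
\begin{equation} \label{4.1}
\int\log|Q_\theta|\,d\nu\le N\int u\,d\mu+NK+\log m.
\end{equation}
For fixed $z$, the mean of $\log|Q_\theta(z)|$ over $\theta$ is at least $Nu(z)$. To see this, choose $j$ with $|\ell_j(z)|$ largest, integrate in $\theta_j$ first, and use Jensen's formula
\[
\frac1{2\pi}\int_0^{2\pi}\log|ae^{it}+b|\,dt=\log\max(|a|,|b|)\ge\log|a|.
\]
Now average \eqref{4.1} over $\theta$. The integrand is bounded above, so Fubini's theorem applies and gives
\[
N\int u\,d\nu\le N\int u\,d\mu+NK+\log m.
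\]
Divide by $N$ and let $N\to\infty$.
\db

\pf{Theorem \ref{thm2.2}}
For $c=(c_1,\ldots,c_m)$, write $u_c(z):=\log\max_j|z-c_j|$.

{\em The inequality.} Let $\nu:=\sum_j\nu_j$ and $K:=\sup_E p_\nu-\log\capa(E)$. The function $p_\nu-p_{\mu_E}$ is subharmonic in $\overline\C\setminus E$, with value $0$ at infinity. By Frostman's theorem, it is majorized in $\C$ by the upper semicontinuous function $p_\nu-\log\capa(E)$, which is at most $K$ on $E$. The maximum principle shows that $K\ge0$ and $p_\nu\le p_{\mu_E}+K$ in $\C$; this is the Bernstein--Walsh estimate. Also by the maximum principle, each $p_j$ attains its supremum over $E$ at some $c_j\in\partial E$. Lemma \ref{lem2.3} now gives
\[
\sum_{j=1}^m\sup_E p_j=\sum_{j=1}^m\int\log|z-c_j|\,d\nu_j(z)\le\int u_c\,d\nu\le\int u_c\,d\mu_E+K\le C_E(m)+\sup_E p_\nu.
\]

{\em Sharpness.} By Fatou's lemma, $\int u_c\,d\mu_E$ is upper semicontinuous in $c$, so the maximum in \eqref{2.1} is attained. Fix a maximizer $c$. We may assume that its entries are not all equal, because moving a repeated entry does not decrease $u_c$. Then $u_c$ is finite and continuous in $\C$. Partition $\C$ into Borel sets $A_j$ on which $u_c(z)=\log|z-c_j|$. For any probability measure $\nu$ on $E$, the restrictions $\nu_j:=\nu|_{A_j}$ satisfy
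\[
\sum_{j=1}^m\sup_E p_j\ge\sum_{j=1}^m p_j(c_j)=\int u_c\,d\nu.
\]
Hence any constant $C$ that is valid in \eqref{1.1} obeys
\begin{equation} \label{4.2}
C\ge\int u_c\,d\nu-\sup_E p_\nu.
\end{equation}
The theorems of Frostman and Evans provide a probability measure $\lambda$ on $E$ such that $p_\lambda=-\infty$ at all points of $E$ where $p_{\mu_E}>\log\capa(E)$. (If there are no such points, take $\lambda=\mu_E$.) For $\nu:=(1-\eps)\mu_E+\eps\lambda$ with $0<\eps<1$, it follows that
\[
\sup_E p_\nu\le(1-\eps)\log\capa(E)+\eps\log\diam E.
\]
Letting $\eps\to0$ in \eqref{4.2}, we obtain $C\ge C_E(m)$.

{\em Dominant sets.} For the same $c$,
\[
C_E-C_E(m)=\int(\log d_E-u_c)\,d\mu_E,
\]
and the integrand is continuous and nonnegative. Thus $C_E(m)\le C_E$, and equality forces $\{c_1,\ldots,c_m\}$ to be dominant. Conversely, let $S$ be a dominant set with at most $m$ points. A point of $E$ farthest from a given $z$ lies on $\partial E$, so $S\cap\partial E$ is dominant too. Using its points in \eqref{2.1}, with repetitions if needed, gives $C_E(m)=C_E$.
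\db

\pf{Theorem \ref{thm2.1}}
By Theorem \ref{thm2.2}, it suffices to show that $C_E(m)\to C_E$. Take a sequence $(c_j)$ dense in $\partial E$, with $c_1\ne c_2$. Then $\max_{j\le m}|z-c_j|$ increases to $d_E(z)$, and the monotone convergence theorem applies.
\db

\pf{Theorem \ref{thm3.1}}
In the weighted setting, the Bernstein--Walsh estimate comes from the principle of domination \cite[Theorem II.3.2]{ST}: if $\mu$ and $\nu$ are compactly supported probability measures, $\mu$ has finite energy, and $p_\nu\le p_\mu+K$ holds $\mu$-a.e., then this inequality holds in all of $\C$.

Let $\nu:=\sum_j\nu_j$ and $M:=\sup_E(\log w+p_\nu)$, which is finite by admissibility. From \eqref{3.1}, we have $p_\nu\le M-\log w\le p_{\mu_w}+F_w+M$ on $\supp\mu_w$. Hence $p_\nu\le p_{\mu_w}+F_w+M$ in $\C$. Given any $c_1,\ldots,c_m\in E$, put $\ell_j(z):=w(c_j)(z-c_j)$ and $u:=\log\max_j|\ell_j|$. By Lemma \ref{lem2.3},
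\[
\sum_{j=1}^m\bigl(\alpha_j\log w(c_j)+p_j(c_j)\bigr)=\sum_{j=1}^m\int\log|\ell_j|\,d\nu_j\le\int u\,d\nu\le\int u\,d\mu_w+F_w+M.
\]
Taking the supremum over the $c_j$ proves \eqref{3.2} with $C=C_E^w(m)$.

For sharpness, fix a tuple $(c_j)$ that contains two distinct points of positive weight, so that $u$ is finite and continuous. Such tuples suffice in the definition of $C_E^w(m)$, since moving a repeated entry or an entry of zero weight does not decrease $u$. Partition $\C$ into Borel sets $A_j$ on which $u=\log|\ell_j|$. As before, the measures $\nu_j:=\nu|_{A_j}$ show that any constant valid in \eqref{3.2} obeys
\begin{equation} \label{4.3}
C\ge\int u\,d\nu-\sup_E(\log w+p_\nu)
\end{equation}
for every compactly supported probability measure $\nu$. The function $f:=\log w+p_{\mu_w}+F_w$ is upper semicontinuous on $E$, and tends to $-\infty$ at infinity if $E$ is unbounded. Therefore $\{f>0\}$ is bounded, and by \eqref{3.1} the compact sets $\{f\ge1/k\}$ have zero capacity. Evans' theorem gives a compactly supported probability measure $\lambda$ with $p_\lambda=-\infty$ on $\{f>0\}$. For $\nu:=(1-\eps)\mu_w+\eps\lambda$, we then have
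\[
\sup_E(\log w+p_\nu)\le-(1-\eps)F_w+\eps\sup_E(\log w+p_\lambda),
\]
where the last supremum is finite. Letting $\eps\to0$ in \eqref{4.3} gives $C\ge\int u\,d\mu_w+F_w$. Thus $C\ge C_E^w(m)$.

Finally, it is clear that $C_E^w(m)\le C_E^w$. Choose points $c_j$ of positive weight, with $c_1\ne c_2$, such that the pairs $(c_j,w(c_j))$ are dense in the graph of $w$ over $\{w>0\}$. Then $\max_{j\le m}w(c_j)|z-c_j|$ increases to $d_E^w(z)$, so $C_E^w(m)\to C_E^w$ by monotone convergence.
\db

\pf{Corollary \ref{cor3.2}}
We may assume that the $P_j$ are monic and $n\ge1$. The inequality is then \eqref{3.2} for the measures $\nu_j$ that place mass $1/n$ at each zero of $P_j$.

Conversely, suppose that $C$ is valid for $m$ polynomial factors. Restricting to the sets $A_j$, we obtain \eqref{4.3} for every average of finitely many unit point masses. An arbitrary compactly supported probability measure $\nu$ is the weak* limit of such averages $\tau_k$ carried by $\supp\nu$, and $\int u\,d\tau_k\to\int u\,d\nu$. The principle of descent \cite[Theorem I.6.8]{ST} states that $\limsup_k p_{\tau_k}(z_k)\le p_\nu(z)$ whenever $z_k\to z$. Moreover, $w$ is upper semicontinuous, and if $E$ is unbounded then $\log w+p_{\tau_k}\to-\infty$ at infinity uniformly in $k$. It follows that
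\[
\limsup_{k\to\infty}\,\sup_E(\log w+p_{\tau_k})\le\sup_E(\log w+p_\nu).
\]
Thus \eqref{4.3} holds for $\nu$ as well, and the preceding proof gives $C\ge C_E^w(m)$. Letting $m\to\infty$ yields the assertion about $C_E^w$.
\db

\end{document}
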